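\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},
  textwidth=15cm,textheight=21cm,heightrounded]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\Gfin}{\mathbf G_{\mathrm{fin}}}
\newcommand{\Cc}{\mathcal C_{\mathrm c}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\vv}{\text{\upshape\textsc{v}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\morse}{m}

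\title{A short proof of concentration and exponential decay\\
  for NLS equations on metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Let $(u_n)$ be a sequence of nontrivial solutions, with bounded Morse
  index, of
  \[
    -u''+W_n(x)u+\lambda_n u=\rho_n(x)|u|^{p-2}u,
    \qquad p>2,\quad \lambda_n\to+\infty,
  \]
  on a metric graph with finitely many edges and Kirchhoff vertex
  conditions. Carrillo, De~Coster, Galant, Jeanjean and Troestler proved
  that a subsequence concentrates at finitely many points and decays
  exponentially away from them, and they found the growth rate of its
  $L^q$ norms. We give a short, self-contained proof of their theorem in
  full generality. A phase plane argument on a single edge bounds the
  rescaled solutions. One integral identity, used first with a cut-off
  function and then with an exponential weight, gives the concentration
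  and the decay. No limit problem, Liouville theorem or comparison
  function is needed.
\end{abstract}

{\small\noindent Keywords: Nonlinear Schr\"odinger equations; Metric
graphs; Morse index; Agmon estimates; A priori bounds.}

\section{Introduction and main results}

Nonlinear Schr\"odinger (NLS) equations on metric graphs model waves in
thin branched structures; see \cite{KNP} for a survey. When one looks for
standing waves of prescribed mass, the frequency $\lambda$ is an unknown,
and variational methods often produce approximate solutions whose Morse
index is controlled while their frequency is not. One then has to
understand solutions of bounded Morse index as $\lambda\to+\infty$. This
note is about that regime, on the following graphs.

\begin{definition}
  The class $\Gfin$ consists of the connected metric graphs with finitely
  many vertices and edges. An edge is a compact interval of positive
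  length or a half-line. Loops and multiple edges are allowed.
\end{definition}

Given $\G\in\Gfin$ and $p>2$, we study solutions $u_n\in H^1(\G)$ of
\begin{equation}\label{eq:nls}
  \begin{cases}
    -u_n''+W_n(x)u_n+\lambda_nu_n=\rho_n(x)|u_n|^{p-2}u_n
      &\text{on each edge},\\[1mm]
    \displaystyle\sum_{e\succ\vv}\frac{\mathrm du_{n,e}}{\mathrm dx}(\vv)=0
      &\text{at each vertex }\vv,
  \end{cases}
\end{equation}
where the sum is that of the outgoing derivatives at $\vv$. Continuity at
the vertices is part of the definition of $H^1(\G)$. The coefficients are
measurable and satisfy the following hypothesis.
\begin{enumerate}[label={$(H)$}]
\item\label{H} There are constants $\bar W$ and $0<a<b$ such that
  \begin{enumerate}[(i)]
  \item $|W_n|\le\bar W$ a.e., for all $n$;
  \item $0\le\rho_n\le b$ a.e., for all $n$;
  \item on each edge, either $\rho_n\ge a$ a.e.\ for all $n$, or
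    $\rho_n=0$ a.e.\ for all $n$.
  \end{enumerate}
\end{enumerate}
We write $\morse(u_n)$ for the Morse index (Definition~\ref{def:morse}).
Our purpose is to give a simple proof of the following result of
Carrillo, De~Coster, Galant, Jeanjean and Troestler
\cite[Theorem~1.3]{CDGJT}.

\begin{theorem}\label{main}
  Let $\G\in\Gfin$ and $p>2$, and suppose \ref{H}. Consider solutions
  $u_n\in H^1(\G)\setminus\{0\}$ of \eqref{eq:nls} such that
  $\lambda_n\to+\infty$ and $\morse(u_n)\le m^*$ for all $n$. Along a
  subsequence, one can find an integer $1\le m\le m^*$, points
  $x_n^1,\dots,x_n^m\in\G$ and positive radii $R_n^i\to+\infty$ for which
  \begin{gather}
    \lambda_n^{1/2}\dist(x_n^i,x_n^j)\to+\infty\qquad(i\ne j),
    \label{eq:sep}\\
    |u_n(x_n^i)|=\max_{B(x_n^i,R_n^i\lambda_n^{-1/2})}|u_n|\to+\infty
    \qquad(1\le i\le m).
    \label{eq:max}
  \end{gather}
  Furthermore, with $d_n(x):=\min_i\dist(x,x_n^i)$ and a constant $C$
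  independent of $n$ and $x$,
  \begin{equation}\label{eq:decay}
    |u_n(x)|\le C\lambda_n^{1/(p-2)}
    \exp\bigl(-\tfrac12\lambda_n^{1/2}d_n(x)\bigr)\qquad(x\in\G),
  \end{equation}
  and, along the same subsequence for every $q\ge1$,
  \begin{equation}\label{eq:Lq}
    \lim_{n\to\infty}\lambda_n^{\frac12-\frac q{p-2}}
    \int_\G|u_n|^q\dd x\in(0,+\infty).
  \end{equation}
\end{theorem}

Results of this type for positive solutions were obtained earlier by
Chang, Jeanjean and Soave \cite{CJS} on compact graphs, and by Borthwick,
Chang, Jeanjean and Soave \cite{BCJS} for localized nonlinearities. They
adapt the blow-up analysis of Esposito and Petralla \cite{EP} on Euclidean
domains. The more recent work of Prajapati and Goel \cite{PG} on positive
solutions with a potential takes the same route.

To our knowledge, the only previous proof of Theorem~\ref{main} in full is
that of \cite{CDGJT}. It rescales $u_n$ around each selected maximum,
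distinguishes limit problems on the line and on star graphs, and analyzes
them by means of a Liouville theorem. The decay is then derived from a
maximum principle, with comparison functions built edge by edge on a
subdivided graph.

We rescale the whole graph once, by the factor $\lambda_n^{1/2}$, and never
take a limit of the solutions. The rescaled solution $v$ has frequency
close to $1$ and lives on a graph with long edges. Three estimates
suffice.
\begin{enumerate}
\item \emph{The function $v$ is uniformly bounded.} Otherwise it would
  oscillate too many times on one edge (Proposition~\ref{prop:Linfty}).
\item \emph{The set where $v$ is not small lies in at most $m^*$ balls of
  fixed radius.} Indeed, $v$ multiplied by a wide cut-off function centered
  at a point of this set is a negative direction for the linearized
  equation (Lemma~\ref{lem:count}).
\item \emph{Away from this set, $v$ decays exponentially.} This follows on
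  replacing the cut-off function by an exponential weight
  (Lemma~\ref{lem:agmon}).
\end{enumerate}
The weights only have to be Lipschitz, so vertices and cycles require no
separate treatment.

The tools are classical. The oscillation of large solutions of superlinear
ODEs is found in Hartman \cite{Ha}, and our proof uses the familiar device
of guiding an orbit by energy levels, as in Fabry and Habets \cite{FH}.
The comparison between nodal zones and Morse index is in Bahri and Lions
\cite{BL}. Hartman's lemma and this comparison are already combined in
\cite[Section~4]{CDGJT}, for bounded $\lambda$; we observe that, after
rescaling, they also handle $\lambda\to+\infty$. Testing the linearized
equation with the solution times a cut-off function is standard in
Liouville theorems \cite{RTT,Fa}, and is applied to the limit problems in
\cite[Proposition~2.4]{CDGJT}. It has also been used to get explicit
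bounds from the Morse index \cite{Ya,MHY}. Exponential weights are Agmon's
method \cite{Ag}, developed for quantum graphs by Harrell and Maltsev
\cite{HM}. Our contribution is to arrange these tools so that the blow-up
analysis becomes unnecessary. No result from the papers just cited is used
in the proof.

The case $q=2$ of \eqref{eq:Lq} gives the consequence that matters for
solutions of prescribed mass, which is \cite[Corollary~1.4]{CDGJT}.

\begin{corollary}\label{cor}
  Let $\G\in\Gfin$ and $p>2$ with $p\ne6$, and suppose \ref{H}. If the
  solutions $u_n$ of \eqref{eq:nls} have bounded Morse index and a common
  mass $\int_\G u_n^2\dd x=c>0$, then $\sup_n\lambda_n<+\infty$.
\end{corollary}

Section~\ref{sec:prelim} contains the definitions, the weighted estimate
and the $L^\infty$ bound. In Section~\ref{sec:proof} we count the
concentration points and prove Theorem~\ref{main}.

\medbreak
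\noindent\textbf{Notations:}
On a graph $\Gamma\in\Gfin$, $\dist$ is the shortest path distance,
$B(x,r)$ and $\bar B(x,r)$ are the open and closed balls, and $|A|$ is the
Lebesgue measure of $A$. Closed balls are compact. The space $H^1(\Gamma)$
consists of the continuous real functions that are $H^1$ on each edge, with
norm $\|f\|^2:=\int_\Gamma(f'^2+f^2)$. We write $\Cc(\Gamma)$ for the
continuous functions with compact support, and $s_+:=\max\{s,0\}$.
Integrals without a domain are taken over the whole graph.

\section{Some preliminaries and an $L^\infty$ bound}\label{sec:prelim}

Let $\Gamma\in\Gfin$, $p>2$ and $V,\rho\in L^\infty(\Gamma)$. We consider,
with Kirchhoff conditions, the equation
\begin{equation}\label{eq:v}
  -v''+V(x)v=\rho(x)|v|^{p-2}v\qquad\text{on }\Gamma.
\end{equation}
Problem \eqref{eq:nls} is the case $\Gamma=\G$, $V=W_n+\lambda_n$,
$\rho=\rho_n$.

\begin{definition}
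  A \emph{solution} of \eqref{eq:v} is a function $v\in H^1(\Gamma)$ such
  that
  \begin{equation}\label{eq:weak}
    \int(v'g'+Vvg)=\int\rho|v|^{p-2}vg
    \qquad\text{for all }g\in H^1(\Gamma).
  \end{equation}
\end{definition}

This is the usual weak form of the equation on the edges together with the
Kirchhoff conditions. Since $v$ is bounded and $H^1(\Gamma)\cap\Cc(\Gamma)$
is dense in $H^1(\Gamma)$, it is equivalent to require \eqref{eq:weak} only
for compactly supported $g$. On each edge, $v'$ is Lipschitz and
\eqref{eq:v} holds a.e.

\begin{definition}\label{def:morse}
  The \emph{Morse index} $\morse(v)$ of a solution is the supremum of the
  dimensions of the subspaces of $H^1(\Gamma)\cap\Cc(\Gamma)$ on which
  \[
    Q(f):=\int\bigl(f'^2+Vf^2-(p-1)\rho|v|^{p-2}f^2\bigr)
  \]
  is negative definite.
\end{definition}

Fix an integer $m^*\ge0$ and put $k:=2m^*+4$. The rescaled solutions will
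satisfy the following conditions, which we assume for the rest of this
section.
\begin{enumerate}[label={$(A)$}]
\item\label{A}
  \begin{enumerate}[(i)]
  \item $\Gamma\in\Gfin$ has $N$ edges, each of length at least $2k\pi$;
  \item $\frac34\le V\le2$ and $0\le\rho\le b$, and on each edge either
    $\rho\ge a$ (the edge is then called \emph{active}) or $\rho=0$;
  \item $v\ne0$ is a solution of \eqref{eq:v} with $\morse(v)\le m^*$.
  \end{enumerate}
\end{enumerate}

We need three elementary facts. First, every point $x$ lies in a segment
$J$ of length $1$ contained in an edge, so that
\begin{equation}\label{eq:sob}
  f(x)^2\le\int_Jf^2+2\int_J|ff'|\le2\|f\|^2
  \qquad\text{for all }f\in H^1(\Gamma).
\end{equation}
Second, the vertices and the point $x$ cut $\Gamma$ into at most $N+1$
intervals, and $\bar B(x,r)$ meets each of them only within length $r$ of
its endpoints. Hence
\begin{equation}\label{eq:vol}
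  |\bar B(x,r)|\le2(N+1)r\le4Nr.
\end{equation}
Third, functions that are nonzero on disjoint sets are $Q$-orthogonal.
Thus, for $f_1,\dots,f_j\in H^1(\Gamma)\cap\Cc(\Gamma)$,
\begin{equation}\label{eq:index}
  Q(f_i)<0\text{ for all }i\quad\text{and}\quad
  f_if_l\equiv0\text{ for }i\ne l
  \qquad\Longrightarrow\qquad j\le m^*.
\end{equation}

We now state the identity on which both the concentration and the decay
rest. Let $\varphi$ be bounded and Lipschitz on $\Gamma$, and let
$f:=v\varphi$. Take $g=v\varphi^2$ in \eqref{eq:weak}. Since
$v'g'=f'^2-v^2\varphi'^2$, we get
\begin{equation}\label{eq:id}
  \int(f'^2+Vf^2)=\int\rho|v|^{p-2}f^2+\int v^2\varphi'^2 .
\end{equation}
Its first application is an estimate of Agmon type. Set
\[
  \delta:=(4b)^{-1/(p-2)},\qquad S:=\{x\in\Gamma:|v(x)|\ge\delta\},
\]
so that $\rho|v|^{p-2}\le\frac14$ outside $S$.

\begin{lemma}\label{lem:agmon}
  Assume \ref{A}. If $\varphi$ is bounded and Lipschitz, and
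  $|\varphi'|\le\frac12\varphi$ a.e., then
  \begin{equation}\label{eq:agmon}
    \|v\varphi\|^2\le4b\int_S|v|^p\varphi^2 .
  \end{equation}
  In particular, $S\ne\emptyset$ and $\int|v|^p\ge\delta^2/(8b)$.
\end{lemma}

\begin{proof}
  The left-hand side of \eqref{eq:id} is at least
  $\int(f'^2+\frac34f^2)$. The right-hand side is at most
  $b\int_S|v|^p\varphi^2+\frac14\int f^2+\frac14\int f^2$. This proves
  \eqref{eq:agmon}. Now take $\varphi=1$. As $v\ne0$, the set $S$ is not
  empty, and \eqref{eq:sob} at a point of $S$ gives
  $\delta^2\le2\|v\|^2\le8b\int|v|^p$.
\end{proof}

\begin{proposition}\label{prop:Linfty}
  There is a constant $M=M(p,a,b,m^*)>0$ such that \ref{A} implies
  $|v|\le M$ on $\Gamma$.
\end{proposition}

\begin{proof}
  Every point of an active edge is an endpoint of a segment of length
  $k\pi$ contained in that edge. Identify such a segment with $[0,k\pi]$,
  the given point being $0$, and consider the planar curve $z:=(v,v')$.

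  \medbreak
  \noindent\textit{Step 1: Far from the origin, $z$ rotates.}
  Where $z\ne0$, write $z=|z|(\sin\theta,\cos\theta)$ with $\theta$
  continuous. Let $K:=\max_{s\ge0}(3s^2-as^p)$ and $r_0:=\sqrt{2K}>0$.
  Then, a.e.,
  \begin{equation}\label{eq:theta}
    \theta'=\frac{v'^2+\rho|v|^p-Vv^2}{|z|^2}
    \ge1-\frac K{|z|^2}\ge\frac12
    \qquad\text{where }|z|\ge r_0 .
  \end{equation}

  \medbreak
  \noindent\textit{Step 2: If $z$ starts far enough, it stays far during a
  quarter turn.}
  Define two functions $E_-\le E_+$ on $\R^2$ by
  \[
    E_-(\xi,\eta):=\frac{\eta^2}2+\frac ap|\xi|^p-\xi^2,\qquad
    E_+(\xi,\eta):=\frac{\eta^2}2+\frac bp|\xi|^p .
  \]
  By \eqref{eq:v},
  \[
    \bigl(E_-(z)\bigr)'=-vv'\bigl(2-V+(\rho-a)|v|^{p-2}\bigr),\qquad
    \bigl(E_+(z)\bigr)'=vv'\bigl(V+(b-\rho)|v|^{p-2}\bigr),
  \]
  and the two large parentheses are nonnegative. If $vv'$ does not change
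  sign on $[s,t]$, one of $E_\pm(z)$ is therefore nondecreasing there. In
  both cases,
  \begin{equation}\label{eq:E}
    E_-(z(s))\le E_+(z(t)).
  \end{equation}
  Since $E_-$ tends to $+\infty$ at infinity, we can choose successively
  $r_0<r_1<\dots<r_k$, depending only on $p,a,b$, with
  \begin{equation}\label{eq:radii}
    \min_{|\zeta|\ge r_{j+1}}E_-(\zeta)>\max_{|\zeta|\le r_j}E_+(\zeta)
    \qquad(0\le j<k).
  \end{equation}

  Suppose that $s\le(k-1)\pi$ and $|z(s)|\ge r_{j+1}$. Let $t>s$ be the
  first time at which either $|z|=r_j$, or $\theta$ reaches the first
  multiple of $\pi/2$ strictly above $\theta(s)$. By \eqref{eq:theta}, this
  time exists, $t\le s+\pi$, and $\theta$ is increasing on $[s,t]$. Hence
  $vv'=\frac12|z|^2\sin2\theta$ does not change sign on $[s,t]$, and
  \eqref{eq:E}--\eqref{eq:radii} exclude $|z(t)|=r_j$. So $\theta$ reaches
  the next multiple of $\pi/2$ within time $\pi$, and $|z|>r_j$ up to and
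  including that time.

  \medbreak
  \noindent\textit{Step 3: $|v|\le M:=r_k$ on the active edges.}
  Suppose that $|v(0)|>r_k$. Applying Step~2 with $j=k-1,\dots,0$, we see
  that $\theta$ increases through $k=2m^*+4$ consecutive multiples of
  $\pi/2$, while $z\ne0$. Of these, $m^*+2$ are multiples of $\pi$. They
  give consecutive zeros of $v$, which bound $m^*+1$ disjoint open
  intervals on which $v\ne0$. For each such interval $I$, the function
  $f:=v\mathbf 1_I$ belongs to $H^1(\Gamma)\cap\Cc(\Gamma)$, and
  \eqref{eq:weak} with $g=f$ gives
  \[
    Q(f)=-(p-2)\int_I\rho|v|^p<0 .
  \]
  This contradicts \eqref{eq:index}.

  \medbreak
  \noindent\textit{Step 4: $|v|\le M$ everywhere.}
  By Step~3, $g:=(v-M)_+\in H^1(\Gamma)$ satisfies $\rho g=0$. So
  \eqref{eq:weak} reads $\int(g'^2+Vvg)=0$. Since $vg\ge g^2$, we get
  $g=0$. The same argument applies to $-v$.
\end{proof}

\section{Concentration and proof of Theorem \ref{main}}\label{sec:proof}

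The second application of \eqref{eq:id} shows that every point of $S$
carries a negative direction for $Q$ in a ball of fixed radius.

\begin{lemma}\label{lem:count}
  There is a constant $R=R(p,a,b,m^*,N)$ such that, under \ref{A}, any
  subset of $S$ whose points are at mutual distances at least $2R$ has at
  most $m^*$ elements.
\end{lemma}

\begin{proof}
  For $y\in S$, let $\varphi:=(1-\dist(\cdot,y)/R)_+$ and $f:=v\varphi$.
  Using \eqref{eq:id} to eliminate $\rho$ from $Q(f)$, we find
  \[
    Q(f)=(p-1)\int v^2\varphi'^2-(p-2)\int(f'^2+Vf^2).
  \]
  By Proposition~\ref{prop:Linfty} and \eqref{eq:vol}, the first integral
  is at most $4NM^2/R$. By \eqref{eq:sob}, the second is at least
  $\frac34\|f\|^2\ge\frac38f(y)^2\ge\frac38\delta^2$. Thus $Q(f)<0$ as soon
  as
  \[
    R>\frac{32(p-1)NM^2}{3(p-2)\delta^2}.
  \]
  Since $f$ vanishes outside $B(y,R)$, the conclusion follows from
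  \eqref{eq:index}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
  We may assume that $m^*$ is an integer and that $\lambda_n>0$. Let
  $\Gamma_n$ be the graph $\G$ with all lengths multiplied by
  $\lambda_n^{1/2}$. We identify the points of $\Gamma_n$ with those of
  $\G$; distances, derivatives and integrals now refer to $\Gamma_n$ unless
  stated otherwise. The function
  \[
    v_n:=\lambda_n^{-1/(p-2)}u_n
  \]
  solves \eqref{eq:v} on $\Gamma_n$, with $V=1+W_n/\lambda_n$ and
  $\rho=\rho_n$. The rescaling multiplies the quadratic form by
  $\lambda_n^{-1/2}$, so $\morse(v_n)=\morse(u_n)$. After discarding
  finitely many terms, \ref{A} holds for all $n$, with $N$ the number of
  edges of $\G$. We put $S_n:=\{|v_n|\ge\delta\}$.

  \medbreak
  \noindent\textbf{Part 1. Proof of \eqref{eq:sep} and \eqref{eq:max}.}

  Let $m$ be the largest integer for which, along some subsequence, there
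  are points $y_n^1,\dots,y_n^m\in S_n$ whose mutual distances tend to
  $+\infty$. Lemmas~\ref{lem:agmon} and~\ref{lem:count} show that
  $1\le m\le m^*$. Pass to such a subsequence. There is $L>0$ such that,
  for all large $n$,
  \begin{equation}\label{eq:cover}
    S_n\subseteq K_n^1\cup\dots\cup K_n^m,
    \qquad\text{where }K_n^i:=\bar B(y_n^i,L).
  \end{equation}
  Indeed, otherwise a further subsequence would have points of $S_n$ whose
  distance to $\{y_n^1,\dots,y_n^m\}$ tends to $+\infty$, against the
  maximality of $m$.

  Let $x_n^i$ be a maximum point of $|v_n|$ on $K_n^i$, so that
  $|v_n(x_n^i)|\ge\delta$. Set $R_n:=\min_{i\ne j}\dist(K_n^i,K_n^j)$ if
  $m\ge2$, and $R_n:=n$ if $m=1$. Then $R_n\to+\infty$, and we may assume
  that $R_n>0$ and that \eqref{eq:cover} holds for all $n$. For $i\ne j$ we
  have $\dist(x_n^i,x_n^j)\ge R_n$, which on $\G$ gives \eqref{eq:sep}.

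  The ball $B(x_n^i,R_n)$ does not meet $K_n^j$ for $j\ne i$. By
  \eqref{eq:cover}, each of its points lies in $K_n^i$ or outside $S_n$,
  and in both cases $|v_n|\le|v_n(x_n^i)|$ at that point. Since
  $|u_n(x_n^i)|\ge\delta\lambda_n^{1/(p-2)}$, this proves \eqref{eq:max}
  with $R_n^i:=R_n$.

  \medbreak
  \noindent\textbf{Part 2. Proof of \eqref{eq:decay}.}

  The function $D_n:=\min_i\dist(\cdot,x_n^i)=\lambda_n^{1/2}d_n$ is
  $1$-Lipschitz on $\Gamma_n$. By \eqref{eq:cover} and \eqref{eq:vol}, we
  have $D_n\le2L$ on $S_n$ and $|S_n|\le4NmL$. For $T>0$, apply
  Lemma~\ref{lem:agmon} with $\varphi:=\exp(\frac12\min\{D_n,T\})$.
  Together with \eqref{eq:sob} and Proposition~\ref{prop:Linfty}, it gives,
  for every $x\in\Gamma_n$,
  \[
    v_n(x)^2\varphi(x)^2\le2\|v_n\varphi\|^2
    \le8b\int_{S_n}|v_n|^p\varphi^2
    \le32\,bNmLM^p\e^{2L}=:C^2 .
  \]
  Letting $T\to+\infty$, we obtain
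  \begin{equation}\label{eq:vdecay}
    |v_n|\le C\e^{-D_n/2}\qquad\text{on }\Gamma_n,
  \end{equation}
  which is \eqref{eq:decay}.

  \medbreak
  \noindent\textbf{Part 3. Proof of \eqref{eq:Lq}.}

  By \eqref{eq:vdecay}, Fubini's theorem and \eqref{eq:vol},
  \[
    \int|v_n|\le C\sum_{i=1}^m\int_0^{+\infty}
    \tfrac12\e^{-r/2}\,|B(x_n^i,r)|\dd r\le8NmC .
  \]
  The positive measures $\mu_n$ on $[0,M]$ defined by
  $\int_{[0,M]}h\dd\mu_n:=\int_{\Gamma_n}h(|v_n|)\,|v_n|$ therefore have
  bounded mass. Along a last subsequence they converge weakly to a finite
  positive measure $\mu$. For every $q\ge1$, the function $h(s)=s^{q-1}$ is
  continuous on $[0,M]$ (with $h\equiv1$ if $q=1$), whence
  \[
    \lambda_n^{\frac12-\frac q{p-2}}\int_\G|u_n|^q\dd x
    =\int_{\Gamma_n}|v_n|^q
    \longrightarrow\int_{[0,M]}s^{q-1}\dd\mu(s)<+\infty .
  \]
  For $q=p$ the limit is at least $\delta^2/(8b)$, by
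  Lemma~\ref{lem:agmon}. Hence $\mu((0,M])>0$, and the limit is positive
  for every $q\ge1$.
\end{proof}

\begin{remark}
  For large $n$, the factor $\frac12$ in \eqref{eq:decay} can be replaced
  by any $\kappa\in(0,1)$, with the same points $x_n^i$ and a constant
  depending on $\kappa$. To see this, let $\varepsilon:=(1-\kappa^2)/3$.
  For large $n$ we have $V\ge1-\varepsilon$. By \eqref{eq:vdecay}, there is
  $L'$ independent of $n$ such that $\rho_n|v_n|^{p-2}\le\varepsilon$ on
  $\{D_n>L'\}$. Then \eqref{eq:id} with
  $\varphi=\exp(\kappa\min\{D_n,T\})$ gives
  \[
    \varepsilon\|v_n\varphi\|^2
    \le b\int_{\{D_n\le L'\}}|v_n|^p\varphi^2
    \le4bNmL'M^p\e^{2\kappa L'},
  \]
  and we conclude as in Part~2.
\end{remark}

\begin{remark}
  The blow-up analysis of \cite{CDGJT} also identifies limit profiles
  around the points $x_n^i$, and expresses the limit in \eqref{eq:Lq} in
  terms of them. That information is not part of Theorem~\ref{main}, and we
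  do not derive it here.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor}]
  If $\lambda_n\to+\infty$ along a subsequence, then \eqref{eq:Lq} with
  $q=2$ shows that $c\,\lambda_n^{(p-6)/(2p-4)}$ has a finite positive
  limit along a further subsequence. This forces $p=6$.
\end{proof}

\end{document}
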